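\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{Thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\la}{\langle}
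\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The sets that obey K\'atai's orthogonality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which sets of integers can replace the multiplicative function in K\'atai's orthogonality criterion. One of our results reads as follows.
\begin{Thm}
Suppose that $a\colon\N\to\C$ is bounded and that $\sum_{n\le x}a(pn)\overline{a(qn)}=o(x)$ whenever $p\ne q$ are primes. If $f_1,\dots,f_r$ are arbitrary multiplicative functions and $K\subset\C^r$ is semialgebraic, then
\[
\sum_{n\le x}\1_K\big(f_1(n),\dots,f_r(n)\big)\,a(n)=o(x).
\]
\end{Thm}
\noindent
We prove this uniformly in the $f_i$ and with the optimal dependence on the range of primes used. We find exactly the multiplicative functions for which $K$ may be arbitrary, and exactly those for which $K$ may be any Jordan measurable set. This answers a question of Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter. Finally, we give necessary and sufficient conditions for an arbitrary subset of $\N$ to obey the criterion.
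\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We call $f\colon\N\to\C^r$ \emph{multiplicative} if $f(1)=(1,\dots,1)$ and $f(mn)=f(m)f(n)$ for coprime $m,n$, the product being coordinatewise. The letters $p,q$ always denote primes, and $e(t):=e^{2\pi it}$. Daboussi showed that a multiplicative function of modulus at most $1$ does not correlate with $e(\theta n)$ when $\theta$ is irrational (see \cite{DD}). K\'atai isolated the property of $e(\theta n)$ that is responsible.

\begin{Theorem}[K\'atai's criterion \cite{Katai,BSZ}]\label{thm:katai}
Suppose that $a\colon\N\to\C$ is bounded and that
\begin{equation}\label{eq:K}
\sum_{n\le x}a(pn)\overline{a(qn)}=o(x)
\end{equation}
whenever $p\ne q$. Then $\sum_{n\le x}f(n)a(n)=o(x)$ for each multiplicative $f\colon\N\to\C$ with $|f|\le1$.
\end{Theorem}

We call such an $a$ a \emph{K\'atai sequence}. We call $E\subset\N$ a \emph{K\'atai set} if $\sum_{n\le x}\1_E(n)a(n)=o(x)$ for every K\'atai sequence $a$. Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter found three families of K\'atai sets of the form
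\[
E(f,K):=\{n\in\N:f(n)\in K\}.
\]

\begin{Theorem}[{\cite[Theorem A]{BKLR}}]\label{thm:BKLR}
Let $f\colon\N\to\C^r$ be multiplicative and $K\subset\C^r$. Then $E(f,K)$ is a K\'atai set in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is a point;
\item[(ii)] $r=1$ and $f$ has a concentration point, that is, $\sum_{f(p)=z}1/p=\infty$ for some $z$;
\item[(iii)] $r=1$, $|f|\le1$, the mean value of $|f|$ is not zero, and $K$ is a finite union of rectangles in polar coordinates.
\end{enumerate}
\end{Theorem}

In \cite[Theorem 3.7]{BKLR} they extend (ii) to all $r$, and (iii) to sets $K$ whose boundary is negligible for $f$. They point out that some restriction is needed, because every subset of $\N$ has the form $E(f,K)$. They also ask whether $K$ in (iii) may be any Jordan measurable set \cite[Question 3.10]{BKLR}. Later variants of the criterion, aimed at finitely generated actions of $(\N,\cdot)$, appear in \cite{BR,Ch,CKT}. Finite generation is, like (ii), an assumption that values at the primes repeat.

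Our first theorem removes every hypothesis on $f$. Recall that a family $\mathcal F$ of sets \emph{shatters} a finite set $Q$ if every subset of $Q$ has the form $Q\cap F$ with $F\in\mathcal F$. The \emph{VC dimension} of $\mathcal F$ is the supremum of the sizes of the shattered sets.

\begin{Definition}
For $K\subset\C^r$, let $\vc(K)$ be the VC dimension of the family of sets $\{z\in\C^r:zw\in K\}$, $w\in\C^r$.
\end{Definition}

Definable families in an o-minimal structure have finite VC dimension \cite[Chapter 5]{vdD}. Hence $\vc(K)<\infty$ if $K\subset\R^{2r}$ is semialgebraic or, by \cite{Wilkie}, definable in the real field with exponentiation.

\begin{Maintheorem}[Arbitrary $f$]\label{thm:A}
Let $d\in\N$ and $y\ge3$. Suppose that $|a|\le1$ and that \eqref{eq:K} holds for all distinct $p,q\le y$. Then
\begin{equation}\label{eq:A}
\limsup_{x\to\infty}\ \sup_{r,f,K}\ \frac1x\Big|\sum_{n\le x}\1_{E(f,K)}(n)a(n)\Big|\ \ll_d\ \frac{\log\log y}{\log y},
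\end{equation}
where the supremum is over all $r$, all multiplicative $f\colon\N\to\C^r$ and all $K\subset\C^r$ with $\vc(K)\le d$. In particular, $E(f,K)$ is a K\'atai set whenever $\vc(K)<\infty$. The order of magnitude in \eqref{eq:A} cannot be improved, even for the single set $\N$.
\end{Maintheorem}

For a bounded multiplicative function in place of $\1_{E(f,K)}$, upper bounds of this shape are known; see \cite[Proposition 2.2]{Green}.

\begin{Example}
Theorem \ref{thm:A} contains cases (i) and (iii) of Theorem \ref{thm:BKLR}. Since $n\mapsto n$ is multiplicative, it also covers the following sets.
\begin{enumerate}
\item $\{n:f_1(n)>f_2(n)\}$ and $\{n:f_1(n)+f_2(n)>f_3(n)\}$, for real multiplicative functions $f_i$ of any growth, such as the coefficients of normalized Hecke eigenforms of level one.
\item $\{n\ge2:\tau(n)>n^{11/2}(\log n)^{-1/2}\}$, where $\tau$ is Ramanujan's function.
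\item $\{n:g(n)\le B(n)\}$, where $g$ is any real additive function and $B$ is any logarithmico-exponential function. Here $f(n)=(e^{g(n)},n)$.
\end{enumerate}
\end{Example}

Next we find the exact condition that should replace (ii). Let $D_i$ be the set of primes in $[2^i,2^{i+1})$.

\begin{Definition}
A \emph{cell} of $f$ is a non-empty set of the form $\{p\in D_i:f(p)=z\}$. We say that $f$ is \emph{repetitive} if, for every $k$, the primes lying in cells of size at least $k$ have a divergent sum of reciprocals.
\end{Definition}

A function with a concentration point $z$ is repetitive, because the cells with value $z$ and size less than $k$ contribute at most $\sum_ik2^{-i}$ to the sum of reciprocals. A function with $f(p)=\lfloor\sqrt p\rfloor$ is repetitive and has no concentration point.

\begin{Maintheorem}[Arbitrary $K$]\label{thm:B}
Let $f\colon\N\to\C^r$ be multiplicative. If $f$ is repetitive, then $E(f,K)$ is a K\'atai set for every $K\subset\C^r$. The converse holds if $r=1$. It holds for every $r$ provided that no component of $f$ has $0$ as a concentration point.
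\end{Maintheorem}

A component of the excluded kind vanishes on a set of density one, so it can simply be discarded.

The question about Jordan measurable sets (bounded sets whose boundary has area zero) also has a complete answer. For $f\colon\N\to\C$, put
\[
\nu_x:=\frac1x\sum_{n\le x,\ f(n)\ne0}\delta_{f(n)}.
\]

\begin{Maintheorem}[Jordan measurable $K$]\label{thm:C}
Let $f\colon\N\to\C$ be multiplicative. Then $E(f,K)$ is a K\'atai set for every Jordan measurable $K\subset\C$ if and only if either $f$ is repetitive, or every vague limit point of $\nu_x$ as $x\to\infty$ is absolutely continuous with respect to area.
\end{Maintheorem}

The function $\varphi(n)/n$ satisfies neither alternative, so the answer to \cite[Question 3.10]{BKLR} is negative. Its limiting distribution is singular even on the real line \cite{Erdos}, and our proof then yields a counterexample $K\subset\R$ whose closure has length zero.

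We now turn to arbitrary sets. The usual proofs of Theorem \ref{thm:katai} approximate $f$ by convolutions
\[
(\alpha*\beta)(m)=\sum_{p\mid m}\alpha(p)\beta(m/p)
\]
with small coefficients. We prove a converse. For $\alpha$ supported on the primes and $\beta\colon\N\to\C$, write
\[
\|\alpha\|:=\Big(\sum_p\frac{|\alpha(p)|^2}{p}\Big)^{1/2},\qquad
\|\beta\|_{s,x}:=\Big(\frac1x\sum_{n\le x}|\beta(n)|^s\Big)^{1/s}.
\]

\begin{Definition}
For $E\subset\N$, let
\begin{equation}\label{eq:Delta}
\Delta_{x,y}(E):=\inf\Big\{\Big\|\1_E-\sum_j\alpha_j*\beta_j\Big\|_{1,x}+\sum_j\|\alpha_j\|\,\|\beta_j\|_{2,x}\Big\}.
\end{equation}
The infimum is over finite families of real functions, with each $\alpha_j$ supported on the primes up to $y$. We call $E$ \emph{almost bilinear} if $\lim_{y\to\infty}\limsup_{x\to\infty}\Delta_{x,y}(E)=0$. We call $E$ \emph{regular} if $\{n:m_1n,\dots,m_kn\in E\}$ has a natural density for all $k$ and all $m_1,\dots,m_k\in\N$.
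\end{Definition}

\begin{Maintheorem}[Arbitrary $E$]\label{thm:D}
Consider the following properties of a set $E\subset\N$.
\begin{enumerate}
\item[(a)] $E$ is almost bilinear.
\item[(b)] For every $\eps>0$ there are $y$ and $\delta>0$ such that, for all large $x$ and all $a$ with $|a|\le1$,
\[
\max_{p<q\le y}\Big|\sum_{n\le x/q}a(pn)\overline{a(qn)}\Big|\le\delta x
\quad\Longrightarrow\quad
\Big|\sum_{n\le x}\1_E(n)a(n)\Big|\le\eps x.
\]
\item[(c)] $E$ is a K\'atai set.
\end{enumerate}
For every $E$ we have (a)$\Leftrightarrow$(b)$\Rightarrow$(c). If $E$ is regular, all three are equivalent. Without regularity, (c) does not imply (a).
\end{Maintheorem}

Property (b) is the finitary form of the criterion, used for instance in \cite{FH}. For sets that are not regular we also characterize (c), though less explicitly. Functions on $[1,x]$ will always be extended by zero, and $\la u,v\ra_x:=\frac1x\sum_{n\le x}u(n)\overline{v(n)}$. An \emph{exchange operator of complexity $y$} is an operator $H$ on the functions on $\N\cap[1,x]$ given by
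\[
\la Hu,v\ra_x=\frac1x\sum_{\substack{p,q\le y\\p\ne q}}\sum_nw_{p,q}(n)\,u(qn)\overline{v(pn)},
\]
where $w_{q,p}=\overline{w_{p,q}}$, $w_{p,q}(n)=0$ for $n>x$, and $\sum_n|w_{p,q}(n)-w_{p,q}(n+1)|\le y$. Such an operator is self-adjoint and has zero diagonal.

\begin{Maintheorem}\label{thm:E}
A set $E\subset\N$ is a K\'atai set if and only if for every $\eps>0$ there is a $y$ with the following property. For each large $x$ there are an exchange operator $H$ of complexity $y$ and a function $g$ with $|g|\le1$ such that
\[
\|\1_E-Hg\|_{1,x}\le\eps,\qquad \la Hg,g\ra_x\le\eps,\qquad \min_{|u|\le1}\la Hu,u\ra_x\ge-\eps.
\]
\end{Maintheorem}

These theorems have consequences for uniform distribution. Call a real sequence $h$ \emph{admissible} if $h(pn)-h(qn)$ is uniformly distributed mod $1$ whenever $p\ne q$. The proof of \cite[Theorem 4.1]{BKLR} shows that a Hardy field function $h$ of polynomial growth is admissible if $|h(t)-P(t)|/\log^2t\to\infty$ for all $P\in\Q[t]$. Examples are $\theta n$ with $\theta$ irrational, and $n^c$ with $c>0$, $c\notin\N$.

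\begin{Maincorollary}\label{cor:F}
Let $h$ be admissible.
\begin{enumerate}
\item[(i)] Fix $d$. Uniformly in multiplicative $f$, in $K$ with $\vc(K)\le d$, and in intervals $J\subset[0,1)$,
\[
\#\{n\le x:f(n)\in K,\ \{h(n)\}\in J\}=|J|\cdot\#\{n\le x:f(n)\in K\}+o(x).
\]
\item[(ii)] Let $\{n_1<n_2<\dots\}$ be a K\'atai set of positive lower density. Then $(h(n_j))_j$ is uniformly distributed mod $1$. Moreover, $\frac1N\sum_{j\le N}F\circ T^{n_j}\to\int F\,d\mu$ in $L^2$ for every totally ergodic probability preserving system $(X,\mu,T)$ and every $F\in L^2(\mu)$.
\end{enumerate}
\end{Maincorollary}

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:ext}, together with a version of Theorem \ref{thm:A} in which the VC dimension may grow. Theorems \ref{thm:D} and \ref{thm:E} are proved in Section \ref{sec:char}, and Corollary \ref{cor:F} in Section \ref{sec:app}.

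\section{Preliminaries}\label{sec:prelim}

\subsection{Bilinear forms}

The norm of a matrix is its operator norm on $\ell^2$. Given $a$, consider the matrix
\[
M=\big(\sqrt{p/x}\;a(pn)\1_{pn\le x}\big)_{p\le y,\ n\le x},
\]
and put $[a]_{x,y}:=\|M\|$. Then $[a]_{x,y}^2$ is the norm of $\Gamma_a:=MM^*$, whose entries are
\[
\Gamma_a(p,q)=\frac{\sqrt{pq}}x\sum_{n\le x/\max(p,q)}a(pn)\overline{a(qn)}.
\]
If $|a|\le1$, the diagonal entries are at most $1$. Bounding row sums gives
\begin{equation}\label{eq:rows}
[a]_{x,y}^2\le1+\frac{y^2}{x}\max_{p<q\le y}\Big|\sum_{n\le x/q}a(pn)\overline{a(qn)}\Big|.
\end{equation}

\begin{Lemma}\label{lem:dual}
Let $E\subset\N$.
\begin{enumerate}
\item[(i)] If $|a|\le1$, then $|\la a,\1_E\ra_x|\le\max(1,[a]_{x,y})\,\Delta_{x,y}(E)$.
\item[(ii)] There is a real $u$ on $[1,x]$ with $|u|\le1$, $[u]_{x,y}\le1$ and $\la u,\1_E\ra_x=\Delta_{x,y}(E)$.
\end{enumerate}
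\end{Lemma}

\begin{proof}
For real $\alpha,\beta$ we have
\[
\la a,\alpha*\beta\ra_x=\sum_{p,n}M(p,n)\frac{\alpha(p)}{\sqrt p}\frac{\beta(n)}{\sqrt x},
\]
which gives (i). With an arbitrary real function in place of $\1_E$, formula \eqref{eq:Delta} defines a seminorm. By the Hahn--Banach theorem, some real functional $\la u,\cdot\ra_x$ is dominated by this seminorm and agrees with it at $\1_E$. Testing on point masses gives $|u|\le1$. Testing on the functions $\alpha*\beta$ gives $[u]_{x,y}\le1$.
\end{proof}

\begin{Lemma}\label{lem:mult}
Let $\psi\colon\R\to\R$ be Lipschitz with compact support. For every finite matrix $M$ and all real $s_i,t_j$, we have $\|(\psi(s_i+t_j)M_{ij})\|\ll_\psi\|M\|$.
\end{Lemma}

\begin{proof}
Since $\psi,\psi'\in L^2$, we have $\hat\psi\in L^1$. Insert $\psi(s_i+t_j)=\int\hat\psi(\xi)e(\xi s_i)e(\xi t_j)\,d\xi$.
\end{proof}

\subsection{Blocks of primes and VC dimension}\label{sec:blocks}

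We sort the integers by their prime factors in a sequence of blocks, in the manner of \cite{BSZ}. Let $Q_i$, $i_0\le i\le I$, be disjoint non-empty sets of primes, each contained in one of the sets $D_j$. Put
\[
y_i:=\min Q_i,\qquad \lambda_i:=\sum_{p\in Q_i}\frac1p.
\]
Then $|Q_i|\le2y_i\lambda_i$ and $\lambda_i\le1$. Chebyshev's bound gives $\lambda_i\ll1/\log y_i$. Let $N_i$ be the set of integers with no prime factor in $Q_i\cup\dots\cup Q_I$, and let $\rho_i$ be its density; thus $N_{I+1}=\N$. Since $\rho_i\le\exp(-\sum_{j\ge i}\lambda_j)$, comparison with an integral gives
\begin{equation}\label{eq:rho}
\sum_i\lambda_i\rho_i\le1,\qquad\sum_i\lambda_i\sqrt{\rho_i}\le2.
\end{equation}

\begin{Lemma}\label{lem:blocks}
The sets $pN_i$, with $i_0\le i\le I$ and $p\in Q_i$, are pairwise disjoint. The complement of their union has density at most
\[
\kappa:=\rho_{i_0}+4\sum_i\rho_i\lambda_i^2.
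\]
If $Q_i=D_i$ for all $i$ and $I\ge2$, then $\kappa\ll(i_0+\log I)/I$.
\end{Lemma}

\begin{proof}
Let $m\notin N_{i_0}$, and let $i$ be the largest index such that $m$ has a prime factor in $Q_i$. If $m\in pN_j$ with $p\in Q_j$, then $j=i$ and $p$ is the only such factor. If $m$ lies in none of these sets, then $m\in pp'N_{i+1}$ for some $p,p'\in Q_i$. Since $\rho_{i+1}\le4^{\lambda_i}\rho_i\le4\rho_i$, the first two claims follow. For the last, use $\lambda_i\ll1/i$ and Mertens' estimate $\rho_i\ll i/I$.
\end{proof}

The next statement follows from Haussler's bound $e(d+1)(2e/\eps)^d$ for packing numbers. Its use to approximate a zero-one matrix by one with few distinct columns is familiar from graph regularity \cite{AFN,LS}.

\begin{Theorem}[\cite{Haussler}]\label{thm:haussler}
Let $\mathcal F$ be a family of subsets of a finite set $Q$, of VC dimension at most $d$, and let $0<\eps\le1$. There is a list of at most $(30/\eps)^d$ subsets of $Q$ such that each member of $\mathcal F$ differs from a listed set in at most $\eps|Q|$ elements.
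\end{Theorem}

\subsection{Constructing K\'atai sequences}

Fix $y$. Let $\mathcal S$ be the set of positive integers with no prime factor above $y$, and $\mathcal R$ the set of those with no prime factor up to $y$. The sets $r\mathcal S$, $r\in\mathcal R$, partition $\N$; we call them \emph{$y$-fibres}. A random function on $\N$ is \emph{$y$-independent} if its restrictions to the $y$-fibres are independent.

\begin{Lemma}\label{lem:conc}
Let $E\subset\N$, and let $a$ be $y$-independent with $|a|\le1$. If $x\ge x_0(y)$, then with probability at least $1-x^{-2}$ all the sums
\[
\sum_{n\le t}\1_E(n)a(n),\qquad\sum_{n\le t}a(pn)\overline{a(qn)}\qquad(t\le x,\ p,q\le y)
\]
are within $x^{2/3}$ of their expectations.
\end{Lemma}

\begin{proof}
The numbers $n$, $pn$ and $qn$ lie in the same fibre. So each sum splits into at most $x$ independent terms of modulus at most $(1+\log_2x)^y$. Apply Hoeffding's inequality and the union bound.
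\end{proof}

The next lemma supplies noise with prescribed correlations. The use of the sine comes from Krivine's proof of Grothendieck's inequality \cite{Krivine}.

\begin{Lemma}\label{lem:noise}
Let $(W(p,q))_{p,q\le y}$ be a real symmetric matrix with zero diagonal and $\|W\|\le1/2$. There is a $y$-independent $b\colon\N\to\{\pm1\}$ such that, for all $n$ and all distinct $p,q\le y$,
\[
\E\,b(n)=0,\qquad\E\,b(pn)b(qn)=W(p,q).
\]
\end{Lemma}

\begin{proof}
The operator norm is submultiplicative for the entrywise product. Hence the matrix $W'=(\sin\frac\pi2W(p,q))$ has norm at most $\sinh(\pi/4)<1$. Let $(\xi_p)$ be a centred Gaussian vector with covariance $\mathrm{Id}+W'$, and put $\sigma(p)=\operatorname{sgn}\xi_p$. For $p\ne q$,
\[
\E\,\sigma(p)\sigma(q)=\tfrac2\pi\arcsin W'(p,q)=W(p,q).
\]
Extend $\sigma$ completely multiplicatively to $\mathcal S$. For $r\in\mathcal R$, take copies $\sigma_r$ of $\sigma$ and uniform signs $\epsilon_r$, all independent. Put $b(sr)=\epsilon_r\sigma_r(s)$.
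\end{proof}

For $a$ supported on $[1,x]$, write $C_a(p,q,t):=\frac1x\sum_{n\le t}a(pn)\overline{a(qn)}$.

\begin{Lemma}\label{lem:glue}
\begin{enumerate}
\item[(i)] Let $\eta>0$ and $x_{j+1}/x_j\to\infty$. Let $a_j$ be supported on $(\eta x_j,x_j]$, with $|a_j|\le1$. Suppose that $\max_t|C_{a_j}(p,q,t)|\to0$ whenever $p\ne q$. Then $\sum_ja_j$ is a K\'atai sequence. Consequently $\la a_j,\1_E\ra_{x_j}\to0$ for every K\'atai set $E$.
\item[(ii)] Let $E$ be a K\'atai set and $\eps>0$. There is a $k$ with the following property. If $x\ge k$, if $a$ is supported on $[1,x]$ with $|a|\le1$, and if $|C_a(p,q,t)|\le1/k$ for all $t$ and all distinct $p,q\le k$, then $|\la a,\1_E\ra_x|\le\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For large $n$, the numbers $pn$ and $qn$ cannot lie in two different windows $(\eta x_j,x_j]$. The $j$th window contributes $o(x_j)$ to the sum in \eqref{eq:K}, and contributes nothing unless $x_j\le px/\eta$. The total is $o(x)$.

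(ii) Otherwise there is a counterexample $(x_k,a_k)$ for every $k$. Restrict $a_k$ to $(\eps x_k/2,x_k]$. This confines $n$ to an interval in each correlation sum, so it at most doubles $\max_t|C_{a_k}(p,q,t)|$. It leaves $|\la a_k,\1_E\ra_{x_k}|\ge\eps/2$. A subsequence now contradicts (i).
\end{proof}

\section{Sets defined by multiplicative functions}\label{sec:ext}

\subsection{A generalization of Theorem \ref{thm:A}}

Let $E\subset\N$ and let $Q$ be a finite set of primes. A \emph{trace} of $E$ on $Q$ is a set $\{p\in Q:pn\in E\}$, where $n$ has no prime factor in $Q$. Let $v_E(i)$ be the VC dimension of the family of traces of $E$ on $D_i$.

\begin{Theorem}\label{thm:growth}
If $v_E(i)=o(i)$, then $E$ is almost bilinear, and hence a K\'atai set. On the other hand, for every $c>0$ there is a set $E$ with $\limsup_i v_E(i)/i\le c$ that is not a K\'atai set.
\end{Theorem}

All the positive results of this section come from one estimate, proved in Subsection \ref{sec:cover}.

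\begin{Proposition}\label{prop:cover}
Let $Q_i\subset[1,y]$ be as in Subsection \ref{sec:blocks}. Suppose that, for each $i$, every trace of $E$ on $Q_i$ differs in at most $\eps_i|Q_i|$ elements from one of at most $J_i$ given subsets of $Q_i$. Then
\[
\Delta_{x,y}(E)\le\kappa+\sum_i\Big(2\eps_i\rho_i\lambda_i+\sqrt{\rho_i\lambda_iJ_i/y_i}\Big)+o(1)
\]
as $x\to\infty$, uniformly over all such $E$.
\end{Proposition}

The converse parts of Theorems \ref{thm:B} and \ref{thm:C} come from the following construction, carried out in Subsection \ref{sec:bad}. Here $\overline d$ denotes upper density.

\begin{Proposition}\label{prop:bad}
Let $f\colon\N\to\C^r$ be multiplicative and not repetitive. Let $L\subset(\C\setminus\{0\})^r$ satisfy $\overline d(E(f,L))>0$. Then there is a $K\subset L$ such that $E(f,K)$ is not a K\'atai set.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
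Fix $\eps\in(0,1)$, and take $Q_i=D_i$ and $\eps_i=\eps$. If $i_0$ is large, Theorem \ref{thm:haussler} allows $J_i=2^{i/2}$ for all $i\ge i_0$. For $y\ge2^{I+1}$, Proposition \ref{prop:cover} and \eqref{eq:rho} give
\[
\limsup_{x\to\infty}\Delta_{x,y}(E)\ll\frac{i_0+\log I}{I}+\eps+2^{-i_0/4}.
\]
So $E$ is almost bilinear. By Lemma \ref{lem:dual}(i) and \eqref{eq:rows}, almost bilinear sets are K\'atai sets. In particular, $\N$ has both properties.

For the second claim, fix an odd prime $\ell$ and let $p_j$ be the $j$th prime. Let $\phi\colon\N\to\bigoplus_{\N}\mathbb F_\ell$ be the completely additive function for which $\phi(p_j)$ is the vector of base-$\ell$ digits of $j$. Put
\[
E=\{n:\phi(n)\cdot\phi(n)=0\},\qquad a_h(n)=e\big(h\,\phi(n)\cdot\phi(n)/\ell\big)\quad(1\le h<\ell).
\]
For $p\ne q$, the product $a_h(pn)\overline{a_h(qn)}$ is a constant multiple of the completely multiplicative function
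\[
g(n)=e\big(2h(\phi(p)-\phi(q))\cdot\phi(n)/\ell\big).
\]
By Hal\'asz's theorem \cite[Theorem 6.3]{Elliott}, $g$ has mean zero if $\sum_j(1-\Re g(p_j)p_j^{it})/p_j$ diverges for all real $t$. For $t=0$ it diverges because $j\mapsto g(p_j)$ is periodic and not identically $1$. For $t\ne0$ it diverges because $g^\ell=1$ gives $1-\Re p_j^{i\ell t}\le\ell^2(1-\Re g(p_j)p_j^{it})$.

Thus each $a_h$ is a K\'atai sequence, and so has mean zero. It follows that $E$ has density $1/\ell$. Since $a_1=1$ on $E$, the set $E$ is not a K\'atai set.

For $p\in D_i$, the vector $\phi(p)$ is supported on the first $m=i/\log_2\ell+O(1)$ coordinates. Every trace on $D_i$ is the zero set of an $\mathbb F_\ell$-linear combination of these coordinates, $\phi(p)\cdot\phi(p)$ and $1$. If $Q$ is shattered, then for each $p\in Q$ one such combination vanishes on $Q\setminus\{p\}$ but not at $p$. These combinations are linearly independent, so $v_E(i)\le m+2$. Now take $\ell$ large.
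\end{proof}

\subsection{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The traces of $E=E(f,K)$ on $D_i$ have the form $\{p\in D_i:f(p)w\in K\}$. If they shatter $Q$, then $f$ is injective on $Q$, and the sets $\{z:zw\in K\}$ shatter $f(Q)$. Hence $v_E(i)\le d$.

We may assume that $y$ is large in terms of $d$. Take $Q_i=D_i$ and
\[
i_0=\lceil4d\log_2\log y\rceil,\qquad I=\lfloor\log_2y\rfloor-1,\qquad\eps_i=2^{-i/(2d)},\qquad J_i=30^d2^{i/2}.
\]
Theorem \ref{thm:haussler} and Proposition \ref{prop:cover} give
\[
\limsup_{x\to\infty}\sup_{r,f,K}\Delta_{x,y}(E(f,K))\ll_d\frac{i_0+\log I}I+\sum_{i\ge i_0}\big(2^{-i/(2d)}+2^{-i/4}\big)\ll_d\frac{\log\log y}{\log y}.
\]
By Lemma \ref{lem:dual}(i) and \eqref{eq:rows}, this proves \eqref{eq:A}.

For optimality, let $y$ be large and $z=\frac14\log y$. Let $u$ be the indicator function of the integers with no prime factor in $(z,y]$. Its mean is $\rho\sim\log\log y/\log y$. For distinct $p,q\le y$, the mean of $u(pn)u(qn)$ is $\rho$ if $p,q\le z$, and $0$ otherwise. Put $W(p,q)=-\rho$ for distinct $p,q\le z$, and $W(p,q)=0$ otherwise. Then $\|W\|\le\rho\,\pi(z)=\frac14+o(1)$. Take $b$ from Lemma \ref{lem:noise} and put $a=(u+b)/2$. By Lemma \ref{lem:conc} and the Borel--Cantelli lemma, almost surely $a$ satisfies \eqref{eq:K} for all distinct $p,q\le y$ and has mean $\rho/2$.
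\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f$ be repetitive and $k\ge2$. Choose finitely many cells $Q_i$, each of size at least $k$, with $\sum_i\lambda_i\ge k$. Then $y_i\ge k$, so $\lambda_i\ll1/\log k$. By \eqref{eq:rho}, also $\kappa\ll1/\log k$. The only possible traces of $E(f,K)$ on $Q_i$ are $\emptyset$ and $Q_i$, so we may take $\eps_i=0$ and $J_i=2$. Since $1/y_i\le2\lambda_i/k$, Proposition \ref{prop:cover} and \eqref{eq:rho} give, for large $y$,
\[
\limsup_{x\to\infty}\Delta_{x,y}(E(f,K))\le\kappa+\frac2{\sqrt k}\sum_i\lambda_i\sqrt{\rho_i}\ll\frac1{\log k}.
\]
Thus $E(f,K)$ is almost bilinear, and hence a K\'atai set.

Now suppose that $f$ is not repetitive and that no component has $0$ as a concentration point. For $r=1$ the second assumption follows from the first. Let $L=(\C\setminus\{0\})^r$. Then $\sum_{f(p)\notin L}1/p<\infty$. The squarefree integers divisible by none of these primes have positive density and lie in $E(f,L)$. Apply Proposition \ref{prop:bad}.
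\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:B}, we may assume that $f$ is not repetitive.

Suppose that every limit point is absolutely continuous. Let $K$ be Jordan measurable and let $a$ be a K\'atai sequence with $|a|\le1$. It suffices to consider $x\to\infty$ along a sequence on which $\nu_x$ converges vaguely, say to $\nu$. Tile $\C$ by squares of side $1/j$. Let $K_j$ be the union of $K\cap\{0\}$ and the squares contained in $K$. Then $K_j$ is semialgebraic. The set $K\setminus K_j$ omits $0$ and lies in the closed $(2/j)$-neighbourhood $Z_j$ of $\partial K$. By Theorem \ref{thm:A},
\[
\limsup|\la a,\1_{E(f,K)}\ra_x|\le\limsup\nu_x(Z_j)\le\nu(Z_j).
\]
As $j\to\infty$, the right side tends to $\nu(\partial K)=0$.

Suppose instead that some limit point $\nu$ is not absolutely continuous. Choose a compact null set $Z$ with $\nu(Z)>0$, and let $U_j$ be its open $(1/j)$-neighbourhood. There are $x_j\to\infty$ with $\nu_{x_j}(U_j)\ge\nu(Z)/2$. Put
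\[
L=\bigcup_j\{f(n):n\le x_j,\ f(n)\in U_j\setminus\{0\}\}.
\]
Then $\overline d(E(f,L))>0$. The set $L$ is bounded and countable, and it accumulates only at points of $Z$. So its closure is null, and all its subsets are Jordan measurable. Apply Proposition \ref{prop:bad}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}\label{sec:cover}

Let $T_{ij}\subset Q_i$ be the given sets. Partition $N_i\cap[1,x/y_i]$ into sets $B_{ij}$, so that the trace defined by each $n\in B_{ij}$ differs from $T_{ij}$ in at most $\eps_i|Q_i|$ elements. Put
\[
F=\sum_{i,j}\1_{T_{ij}}*\1_{B_{ij}}.
\]
This function vanishes outside the sets $pN_i$. By Lemma \ref{lem:blocks}, $F(pn)=\1_{T_{ij}}(p)$ for $p\in Q_i$ and $n\in B_{ij}$. We have $\sum_j|B_{ij}|=\rho_ix/y_i+O_y(1)$ and $|Q_i|\le2y_i\lambda_i$. Hence
\[
\|\1_E-F\|_{1,x}\le\kappa+\sum_i2\eps_i\rho_i\lambda_i+o(1).
\]
By the Cauchy--Schwarz inequality,
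\[
\sum_j\|\1_{T_{ij}}\|\,\|\1_{B_{ij}}\|_{2,x}\le\sqrt{\lambda_i}\sum_j\sqrt{|B_{ij}|/x}\le\sqrt{\rho_i\lambda_iJ_i/y_i}+o(1).
\]
The error terms do not depend on $E$.\qed

\subsection{Proof of Proposition \ref{prop:bad}}\label{sec:bad}

Choose $k$ so that the union $P$ of the cells of size at least $k$ has a convergent sum of reciprocals. Remove from $E(f,L)$ the multiples of primes $p\in P$ with $p>z$, and the multiples of $p^2$ for all $p>z$. If $z$ is large, the remaining set $A$ has positive upper density. So there are $\delta>0$ and arbitrarily large $x$ for which $A_x:=A\cap(x/2,x]$ has at least $\delta x$ elements. We consider only such $x$.

Colour the primes by elements of a finite group $\Z/h\Z$ as follows. Each prime up to $z$ gets a colour of its own. The remaining primes of $P$ share one further colour. Any other prime $p\in D_i$ is coloured according to the parity of $i$ and the position of $p$ within its cell. Extend the colouring to a completely additive function $c\colon\N\to\Z/h\Z$. Partition $A_x$ into \emph{classes} according to the value of $(f(m),c(m))$.

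We claim that no class contains both $pn$ and $qn$ with $p\ne q$. If one did, then $c(p)=c(q)$, so $p,q>z$. By the definition of $A$, neither prime lies in $P$ or divides $n$. Hence $f(p)f(n)=f(q)f(n)\in L$, and so $f(p)=f(q)$. As $1/2<p/q<2$, the two primes lie either in the same cell or in adjacent sets $D_i$. In both cases their colours differ, a contradiction.

For each class $B$, the matrix $\Gamma_{\1_B}$ is therefore diagonal. Lemma \ref{lem:dual}(i) gives $|B|\le x\Delta_{x,y}(\N)$ for every $y$. Since $\N$ is almost bilinear, $\max_B|B|=o(x)$.

Give each class an independent uniform sign. Let $a(m)$ be the sign of the class of $m$ if $m\in A_x$, and $0$ otherwise. Fix $p\ne q$. By the claim, $\E\,a(pn)a(qn)a(pn')a(qn')=0$ unless $pn'$ lies in the class of $pn$ or in that of $qn$. Hence
\[
\E|C_a(p,q,t)|^2\le\frac2x\max_B|B|=o(1).
\]
Apply Chebyshev's inequality at the points $t\le x$ of a grid of spacing $\eta x$, with $\eta$ arbitrarily small. This shows that $\max_t|C_a(p,q,t)|\to0$ in probability.

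For $w\in L$, put $\sigma(w)=\sum_{f(m)=w}a(m)$. This is a sum of at most $h$ class sizes with independent signs, so $\E|\sigma(w)|$ is at least the largest of them. By symmetry, the positive parts satisfy
\[
\E\sum_w\sigma(w)^+\ge\frac{\delta x}{2h}.
\]
The sum never exceeds $x$. So it is at least $\delta x/(4h)$ with probability at least $\delta/(4h)$.

We can thus choose scales $x_j$ and outcomes $a_j$, with sums $\sigma_j(w)$, that satisfy the hypotheses of Lemma \ref{lem:glue}(i) and $\sum_w\sigma_j(w)^+\ge\delta x_j/(4h)$. Put $V_j=\{f(n):n\le x_j\}$ and $V_0=\emptyset$. Since $\max_B|B|=o(x)$, we may also arrange that only $o(x_j)$ elements $m\in A_{x_j}$ have $f(m)\in V_{j-1}$. Let
\[
K=\bigcup_j\{w\in L\setminus V_{j-1}:\sigma_j(w)>0\}.
\]
The $j$th set in this union lies in $V_j\setminus V_{j-1}$. Therefore
\[
\sum_m\1_{E(f,K)}(m)a_j(m)=\sum_w\sigma_j(w)^++o(x_j)\gg x_j.
\]
By Lemma \ref{lem:glue}(i), $E(f,K)$ is not a K\'atai set.\qed

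\section{Characterizing K\'atai sets}\label{sec:char}

\subsection{Proof of the implications in Theorem \ref{thm:D}}

The implication (a)$\Rightarrow$(b) follows from Lemma \ref{lem:dual}(i) and \eqref{eq:rows}, and (b)$\Rightarrow$(c) is immediate. For the converses, we take the function given by duality and cancel its correlations with noise. First we localize it.

\begin{Lemma}\label{lem:local}
Suppose that $E$ is not almost bilinear. There is a $\gamma>0$ such that, for every $y$, there are arbitrarily large $x$ and real $u$ supported on $(x/2,x]$ with
\[
|u|\le1,\qquad[u]_{x,y}\le1,\qquad\la u,\1_E\ra_x\ge\gamma.
\]
\end{Lemma}

\begin{proof}
The quantity $\Delta_{x,y}(E)$ is non-increasing in $y$. So there is a $\delta>0$ such that, for every $y$, we have $\Delta_{X,y}(E)\ge\delta$ for arbitrarily large $X$. Let $U$ be the function on $[1,X]$ given by Lemma \ref{lem:dual}(ii). Put $\psi(t)=\max(0,1-3|t|)$ and
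\[
u_j(m)=U(m)\,\psi\big(\log(m/X)+j/3\big),\qquad x_j=Xe^{(1-j)/3}.
\]
Then $U=\sum_{j\ge0}u_j$, and $u_j$ is supported on $(x_j/2,x_j]$. Choose $j_0$ with $e^{-j_0/3}\le\delta/2$. The terms with $j>j_0$ contribute at most $\delta/2$ to $\la U,\1_E\ra_X$. Hence $\la u_j,\1_E\ra_{x_j}\gg_\delta1$ for some $j\le j_0$. By Lemma \ref{lem:mult}, $[u_j]_{x_j,y}\ll_\delta1$. Divide $u_j$ by a constant depending only on $\delta$.
\end{proof}

\begin{proof}[Proof that (b)$\Rightarrow$(a)]
Suppose that (a) fails. Fix $y$, and take $x$ and $u$ from Lemma \ref{lem:local}. We have
\[
\frac{\max(p,q)}x\sum_nu(pn)u(qn)=e^{|\log p-\log q|/2}\,\Gamma_u(p,q),
\]
and $\Gamma_u(p,q)=0$ unless $|\log p-\log q|<\log2$. By Lemma \ref{lem:mult}, this matrix has norm $O(1)$. Deleting its diagonal at most doubles the norm. So for an absolute constant $c\in(0,1]$, Lemma \ref{lem:noise} applies with
\[
W(p,q)=-c^2\,\frac{\max(p,q)}x\sum_nu(pn)u(qn)\qquad(p\ne q).
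\]
Put $a=(cu+b)/2$. For $p<q\le y$ we have $\E\sum_{n\le x/q}a(pn)a(qn)=O(1)$, whereas $\E\la a,\1_E\ra_x\ge c\gamma/2$. By Lemma \ref{lem:conc}, (b) fails for $\eps=c\gamma/3$.
\end{proof}

\begin{proof}[Proof that (c)$\Rightarrow$(a) for regular $E$]
Here all partial correlation sums must be small. We use regularity to copy $u$ to a larger scale in such a way that its correlations no longer depend on the location.

Suppose that (a) fails. Fix $y$ and $\eta>0$, and let $\mathcal S,\mathcal R$ be as in Section \ref{sec:prelim}. Choose $M$ with $\sum_{s\in\mathcal S,\,s>M/y}1/s\le\eta$, and put $\mathcal S_0=\mathcal S\cap[1,M]$. For $\omega\subset\mathcal S_0$, let
\[
\mathcal R_\omega=\big\{r\in\mathcal R:\{s\in\mathcal S_0:sr\in E\}=\omega\big\}.
\]
By inclusion--exclusion, both on the conditions $sr\in E$ and on divisibility by the primes up to $y$, regularity implies that $\mathcal R_\omega$ has a density $d_\omega$.

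Now take a large $x$ and a function $u$ from Lemma \ref{lem:local}. Put $v(m)=c\,u(m)m/x$ and
\[
G(p,q)=\sum_n\frac{v(pn)v(qn)}n.
\]
Then $G=c^2\Gamma_{u'}$, where $u'(m)=u(m)\sqrt{m/x}$. By Lemma \ref{lem:mult}, we can fix an absolute $c\in(0,1]$ for which $\|G\|\le1/2$. Also $\sum_m\1_E(m)v(m)/m\ge c\gamma$.

For each $\omega$ with $d_\omega>0$, define a random function $V_\omega$ on $\mathcal S_0$ as follows. Pick a residue class mod $3$ uniformly. For each $j$ in this class with $x/(4M)\le2^j\le x$, pick $r_j$ so that each $r\in\mathcal R_\omega\cap(2^j,2^{j+1}]$ has probability $1/(d_\omega r)$. With the remaining probability put $r_j=0$, where $v(0):=0$. This is possible for large $x$, since the prescribed probabilities sum to $\log2+o(1)$. Set
\[
V_\omega(s)=\sum_jv(sr_j).
\]
The $j$th term vanishes unless $2^{-j-2}x<s<2^{-j}x$. So the supports of different terms are separated by a factor greater than $2$. It follows that $|V_\omega|\le1$, and that for $s,s'\in\mathcal S_0$ with $1/2\le s/s'\le2$,
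\begin{equation}\label{eq:copy}
d_\omega\E V_\omega(s)=\frac13\sum_{r\in\mathcal R_\omega}\frac{v(sr)}r,\qquad
d_\omega\E V_\omega(s)V_\omega(s')=\frac13\sum_{r\in\mathcal R_\omega}\frac{v(sr)v(s'r)}r.
\end{equation}
If $d_\omega=0$, put $V_\omega=0$. Then \eqref{eq:copy} holds up to an error that tends to $0$ as $x\to\infty$. Fix $x$ so large that all these errors sum to at most $\eta$.

For each $\omega$ and each $r\in\mathcal R_\omega$, let $(A(sr))_{s\in\mathcal S_0}$ be an independent copy of $V_\omega$. Put $A=0$ elsewhere. Then $A$ is $y$-independent. The set $s\mathcal R_\omega$ has density $d_\omega/s$, and $\sum_r|v(sr)|/r\ll1$ for every $s$. Hence, for $p,q\le y$ with $1/2\le p/q\le2$,
\begin{align*}
\lim_{X\to\infty}\frac1X\sum_{n\le X}\E A(pn)A(qn)
&=\sum_{\substack{s\in\mathcal S\\ps,\,qs\le M}}\sum_\omega\frac{d_\omega}s\,\E V_\omega(ps)V_\omega(qs)=\frac{G(p,q)}3+O(\eta),\\
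\lim_{X\to\infty}\frac1X\sum_{n\le X}\1_E(n)\E A(n)
&=\sum_{s\in\mathcal S_0}\sum_{\omega\ni s}\frac{d_\omega}s\,\E V_\omega(s)\ge\frac{c\gamma}3-O(\eta).
\end{align*}

Take $b$ from Lemma \ref{lem:noise}, independent of $A$, with $W=-G/3$ off the diagonal. For large $X$, put $a=\frac12(A+b)\1_{(X/2,X]}$. If $p/q\notin[1/2,2]$, then $a(pn)a(qn)=0$ for all $n$. For the other pairs of distinct primes up to $y$, the noise cancels the main term $G(p,q)/3$. By Lemma \ref{lem:conc}, some outcome satisfies
\[
\max_{p\ne q\le y}\max_t|C_a(p,q,t)|=O(\eta),\qquad\la a,\1_E\ra_X\ge\frac{c\gamma}{12}-O(\eta),
\]
with absolute implied constants. Since $y$ and $\eta$ are arbitrary, Lemma \ref{lem:glue}(ii) shows that $E$ is not a K\'atai set.
\end{proof}

\subsection{A K\'atai set that is not almost bilinear}

This example completes the proof of Theorem \ref{thm:D}. Let $\|\cdot\|_\T$ be the distance to the nearest integer. By Dirichlet's theorem on simultaneous approximation, we can choose real numbers $T(\ell)$, successively for each prime $\ell$, such that
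\[
T(\ell)\ge T(p)+2^\ell\quad(p<\ell),\qquad\|T(\ell)\log p\|_\T\le2^{-\ell}\quad(p<2^{\ell^3+1}).
\]
Extend $T$ to a completely additive function. Put
\[
F(n)=e(T(n)\log n),\qquad E=\{n:\{T(n)\log n\}<1/2\}.
\]
Then
\begin{equation}\label{eq:F}
F(pn)=e(T(p)\log(pn))\,e(T(n)\log p)\,F(n).
\end{equation}

\emph{The set $E$ is not almost bilinear.} Let $h\ne0$ be an integer and $p\ne q$. By \eqref{eq:F}, the product $F^h(pn)\overline{F^h(qn)}$ is a unimodular constant times $n^{i\tau}g(n)$, where
\[
\tau=2\pi h(T(p)-T(q)),\qquad g(n)=e(hT(n)\log(p/q)).
\]
The function $g$ is completely multiplicative, and $\sum_\ell|1-g(\ell)|/\ell<\infty$. So $g(n)=\sum_{m\mid n}g'(m)$ with $\sum_m|g'(m)|/m<\infty$, and $g$ has a mean value. Partial summation gives
\[
\limsup_{x\to\infty}|\Gamma_{F^h}(p,q)|\le|1+i\tau|^{-1}\le2^{-\max(p,q)}.
\]
Bounding row sums, we get $\limsup_x[F^h]_{x,y}^2\le2$ for every $y$. Since $\N$ is almost bilinear, Lemma \ref{lem:dual}(i) shows that $F^h$ has mean zero. Thus $T(n)\log n$ is uniformly distributed mod $1$, and $|\la F,\1_E\ra_x|\to1/\pi$. By Lemma \ref{lem:dual}(i) again, $\liminf_x\Delta_{x,y}(E)\ge1/(\pi\sqrt2)$ for every $y$.

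\emph{The set $E$ is a K\'atai set.} Let $a$ be a K\'atai sequence with $|a|\le1$. By uniform distribution, we may approximate $\1_{[0,1/2)}$ in $L^1$ by trigonometric polynomials. So it suffices to prove $\sum_{n\le x}F^h(n)a(n)=o(x)$ for every $h\in\Z$.

Apply Lemma \ref{lem:blocks} with $Q_i=D_i$. Split $D_i$ into parts according to the values $\lfloor i^2\{T(\ell)\log p\}\rfloor$ for the primes $\ell\le i^{1/3}$. There are $O(2^{i/4})$ parts. If $p,p'$ lie in the same part, then $\|T(\ell)\log(p/p')\|_\T$ is at most $i^{-2}$ for $\ell\le i^{1/3}$, and at most $2^{1-\ell}$ for larger $\ell$. Hence
\[
\sum_{n\le t}\|T(n)\log(p/p')\|_\T\le t\sum_\ell\|T(\ell)\log(p/p')\|_\T\ll t/i.
\]
By \eqref{eq:F}, for $p$ in a part $Q$ we may therefore replace $F^h(pn)$ by $e(hT(p)\log(pn))\beta_Q(n)$, where $|\beta_Q|=1$. The total error is $O_h(x\sum_i\lambda_i/i)=O_h(x/i_0)$.

By the Cauchy--Schwarz inequality, a part $Q\subset D_i$ then contributes at most
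\[
\Big(\frac x{2^i}\sum_n\Big|\sum_{p\in Q,\ pn\le x}e(hT(p)\log(pn))\,a(pn)\Big|^2\Big)^{1/2}\le2^{-i/2}x+o(x).
\]
Indeed, after expanding the square, the diagonal terms sum to at most $x$. The others are $o(x)$ by \eqref{eq:K} and partial summation. Altogether,
\[
\limsup_{x\to\infty}\frac1x\Big|\sum_{n\le x}F^h(n)a(n)\Big|\ll_h\frac{i_0+\log I}I+\frac1{i_0}+2^{-i_0/4}.
\]
Let $I\to\infty$ and then $i_0\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:E}}

Suppose that $H$ and $g$ exist as stated. Let $a$ be a K\'atai sequence with $|a|\le1$, restricted to $[1,x]$. Partial summation gives $\la Ha,a\ra_x=o(1)$, uniformly over all $H$ of complexity $y$. Taking $u=(a-g)/2$, we get
\[
-4\eps\le\la H(a-g),a-g\ra_x\le\eps-2\Re\la Hg,a\ra_x+o(1).
\]
Hence $\Re\la\1_E,a\ra_x\le4\eps+o(1)$. The same holds for $-a$ and $\pm ia$, so $E$ is a K\'atai set.

Conversely, let $E$ be a K\'atai set. Fix $\eps>0$, take $k$ from Lemma \ref{lem:glue}(ii), and let $x$ be large. Regard $C_a$ as a vector indexed by distinct $p,q\le k$ and integers $1\le t\le x$.

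Let $a$ be any random function on $[1,x]$ with $|a|\le1$. Using an independent copy of $a$ on each $k$-fibre changes neither $\E C_a$ nor $\E\la\1_E,a\ra_x$. So if $\|\E C_a\|_\infty\le1/(2k)$, Lemmas \ref{lem:conc} and \ref{lem:glue}(ii) give $\Re\E\la\1_E,a\ra_x\le2\eps$. In every case, therefore,
\[
\Re\E\la\1_E,a\ra_x-2k\|\E C_a\|_\infty\le2\eps.
\]
The pairs $(\E\la\1_E,a\ra_x,\E C_a)$ form a compact convex set. By the minimax theorem, there are complex numbers $\theta(p,q,t)$ with $\sum|\theta|\le2k$ such that
\[
\Psi(a):=\Re\la\1_E,a\ra_x-\Re\sum_{p,q,t}\theta(p,q,t)C_a(p,q,t)\le2\eps\qquad\text{whenever }|a|\le1.
\]
The weights
\[
w_{p,q}(n)=\sum_{t\ge n}\big(\theta(q,p,t)+\overline{\theta(p,q,t)}\big)
\]
define an exchange operator $H$ of complexity $2k$, and $\Psi(a)=\Re\la\1_E,a\ra_x-\frac12\la Ha,a\ra_x$. Adding the bounds for $\Psi(u)$ and $\Psi(-u)$ gives $\la Hu,u\ra_x\ge-4\eps$ whenever $|u|\le1$.

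Let $g$ maximize $\Psi$ subject to $|g|\le1$. Since $H$ has zero diagonal, $\Psi$ is real-affine in each coordinate $g(m)$, with linear part $\frac1x\Re\big((\1_E-Hg)(m)\overline{g(m)}\big)$. Maximality in each coordinate gives $\Re\la\1_E-Hg,g\ra_x=\|\1_E-Hg\|_{1,x}$. Thus
\[
\|\1_E-Hg\|_{1,x}+\tfrac12\la Hg,g\ra_x=\Psi(g)\le2\eps.
\]
It follows that $\la Hg,g\ra_x\le4\eps$ and $\|\1_E-Hg\|_{1,x}\le4\eps$. Since $\eps$ is arbitrary, the proof is complete.\qed

\section{Applications to uniform distribution and ergodic theory}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Since $h$ is admissible, $e(kh(n))$ is a K\'atai sequence for every integer $k\ne0$. For any $E\subset\N$ and $M\in\N$, the Erd\H os--Tur\'an inequality gives
\[
\sup_J\Big|\sum_{n\le x}\1_E(n)\big(\1_J(\{h(n)\})-|J|\big)\Big|\ll\frac xM+\sum_{k=1}^M\frac1k\Big|\sum_{n\le x}\1_E(n)e(kh(n))\Big|.
\]
Part (i) now follows from Theorem \ref{thm:A}. For the first claim in (ii), take $x=n_N$ and note that positive lower density gives $n_N\ll N$. In particular, $\frac1N\sum_{j\le N}e(n_j\theta)\to0$ for every irrational $\theta$. In a totally ergodic system, the spectral measure of $F-\int F\,d\mu$ gives no mass to the rationals. As in \cite[Section 5]{BKLR}, the spectral theorem then yields the second claim.
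\end{proof}

\end{document}
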